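\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bl}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Higher-order embeddings on irregular domains]{Higher-order Orlicz-Sobolev embeddings on irregular domains: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the embeddings of a doubling Orlicz-Sobolev space of any order into an Orlicz space with respect to any finite measure, on every bounded simply connected planar domain. The embedding is shown to be equivalent to a Hardy inequality on a tree. Corresponding results hold on John domains and on Gromov hyperbolic domains in $\R^n$. For embeddings of $L^p$ gradients into $L^q$ we obtain explicit geometric criteria in all orders if $p<q$ or $p=q=2$, and for all $1<p,q<\infty$ if the order is odd. Parity matters: the embedding is governed by a positive kernel in every odd order and in no even order. We also decide, under an index condition, when an optimal Orlicz-Sobolev domain space exists on a given irregular domain.
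\end{abstract}

\maketitle

\section{Introduction}

This paper is about the inequality
\begin{equation}\label{emb}
\|u\|_{L^B(\Omega,\mu)}\le C\bigl(\|\nabla^m u\|_{L^A(\Omega)}+\|u\|_{L^1(\Bl_o)}\bigr).
\end{equation}
Here $\Omega$ is a bounded domain in $\R^n$, $n\ge2$, $\mu$ is a finite Borel measure on $\Omega$, $A$ and $B$ are Young functions, and $\Bl_o$ is a fixed ball in $\Omega$. We ask for which data it holds.

On a regular domain the shape of $\Omega$ plays no role, and the theory is well developed. For Lebesgue measure on a John domain, \eqref{emb} is equivalent to a one-dimensional Hardy inequality \cite{CPS}. Starting from this fact, Cianchi and Musil \cite{CM} found the best $A$ for a given $B$ and decided when it exists. Frostman measures on Lipschitz domains are treated in \cite{CM,CPS2}.

On an irregular domain the answer depends on $\Omega$. For $m=1$, Maz'ya characterized the embeddings between Lebesgue spaces by isoperimetric and isocapacitary inequalities \cite{Maz}. More explicit first-order criteria are known for ridged domains \cite{EH,EHP}, for simply connected planar domains \cite{SS}, and under a separation condition \cite{BK}. Maz'ya's method rests on truncation, which is not available when $m\ge2$.

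The higher-order results that we know are of two kinds. Some give embeddings that are best possible for a whole class of domains, but not for each of its members. This is the case for the theorems of Besov and Labutin on flexible cone conditions \cite{Bes,Lab}, and for the theorem of Cianchi, Pick and Slav\'ikov\'a on domains with a given isoperimetric function \cite{CPS}. Others are exact, but concern special shapes such as cusps \cite{MP}. To our knowledge, no necessary and sufficient condition has been available for $m\ge2$ on a general class of irregular domains, even for Lebesgue norms and Lebesgue measure.

We give such conditions. The following special case shows their form. Let $\varphi$ map the unit disc conformally onto $\Omega\subset\R^2$, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. For an arc $J$ of the unit circle, with normalized length $|J|$ and midpoint $\zeta_J$, set
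\[
T(J)=\{r\zeta:\zeta\in J,\ 1-|J|\le r<1\},\qquad z_J=(1-|J|)\zeta_J .
\]
If $m\ge2$, $A(t)=t^p$, $B(t)=t^q$ and $1<p<q<\infty$, then \eqref{emb} holds if and only if
\begin{equation}\label{conf}
\sup_J\int_{[0,z_J]}\biggl(\int_{\varphi(T(J))}\bigl(|x-\varphi(z)|+d(\varphi(z))\bigr)^{(m-1)q}\,d\mu(x)\biggr)^{\frac{p'}q}d(\varphi(z))^{2-p'}\,\frac{|dz|}{1-|z|}<\infty .
\end{equation}
Nothing is assumed about $\partial\Omega$ or $\mu$. The distance $|x-\varphi(z)|$ is the Euclidean one. For this reason no criterion can be based on the isoperimetric or isocapacitary function of $\Omega$ alone (Example~\ref{ex:spiral}).

The basic result is a reduction principle for each individual domain (Theorem~\ref{thm:red}). It replaces \eqref{emb} by a Hardy inequality on a tree, with a polynomial kernel. We derive explicit criteria from it in three situations:
\begin{itemize}
\item in every order, when $B$ grows faster than $A$ in the sense of Boyd indices, or $L^A=L^1$ (Theorem~\ref{thm:gain});
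\item in every odd order, for all Lebesgue exponents $1<p,q<\infty$ (Theorem~\ref{thm:odd});
\item in every order, for the Poincar\'e inequality in $L^2$ (Theorem~\ref{thm:L2}).
\end{itemize}
In odd order the kernel can be replaced by its absolute value. Theorem~\ref{thm:par} shows that this is false in every even order. Theorem~\ref{thm:opt} takes up the optimal domain problem of \cite{CM} on irregular domains.

There are three limitations. We assume throughout that $A$ is doubling. We do not treat arbitrary open sets. In even order, outside the cases listed above, we obtain the reduction principle but no explicit criterion.

Several tools are borrowed. The upper bound by a chain of polynomials goes back to Reshetnyak \cite{Res}, and was organized along trees on John domains by Vasil'eva \cite{Vas}. Testing with cut-offs at separating balls is an idea of Buckley and Koskela \cite{BK}. Our criteria extend the tree conditions of \cite{EHP,ARS,COV}, where the kernel is constant on each shadow. The $L^2$ criterion relies on a theorem of Culiuc and Treil \cite{CT}, and the gap between a signed kernel and its absolute value has a counterpart for matrix weights in \cite{NPST}.

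Section~\ref{back} fixes the setting and Section~\ref{main} states the results. The Hardy operators are studied in Section~\ref{hardy}, and the main results are proved in Section~\ref{proofs}.

\section{Background}\label{back}

We write $\lesssim$ and $\simeq$ for inequalities up to constants that may depend on the fixed data, but not on functions or on vertices of a tree. The ball with center $x$ and radius $r$ is $\Bl(x,r)$, and $\mathcal P$ is the space of polynomials of degree at most $m-1$.

\subsection{Orlicz spaces}
We use the notation of \cite{CM}. Thus $\widetilde A$ is the Young conjugate of $A$, and $i_A\le I_A$ are its local Boyd indices; both equal $p$ if $A(t)=t^p$. All measures are finite, so only the behavior of a Young function near infinity matters. We call $A$ \emph{doubling} if it satisfies the $\Delta_2$-condition near infinity, that is, if $I_A<\infty$. Besides H\"older's inequality and its converse, we need three standard facts.

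A linear operator that is bounded on $L^1$ and on $L^\infty$ is bounded on every Orlicz space. If $A$ is doubling, the Hardy-Littlewood maximal operator is bounded on $L^{\widetilde A}(\Omega)$. If $r>I_A$ and $1\le s<i_B$, then
\begin{equation}\label{est}
\sum_i\|f_i\|_{L^A}^r\lesssim\Bigl\|\sum_i f_i\Bigr\|_{L^A}^r,\qquad
\Bigl\|\sum_i g_i\Bigr\|_{L^B}^s\lesssim\sum_i\|g_i\|_{L^B}^s
\end{equation}
whenever the $f_i$, and the $g_i$, have disjoint supports \cite[Section 2.b]{LT}.

\subsection{Orlicz-Sobolev spaces}
From now on $A$ is doubling and $B$ is arbitrary. As in \cite{CPS}, $V^{m,A}(\Omega)$ is the space of functions with $|\nabla^mu|\in L^A(\Omega)$, normed by the bracket in \eqref{emb}. On a John domain it coincides with $W^{m,A}(\Omega)$. We require \eqref{emb} for smooth functions, which are dense in this space.

An evident consequence of \eqref{emb} is the Dirichlet inequality
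\begin{equation}\label{D}
\|u\|_{L^B(\Omega,\mu)}\le C\|\nabla^mu\|_{L^A(\Omega)}\qquad\text{for } u\in C_0^\infty(\Omega).
\end{equation}
For Lebesgue measure, \eqref{D} does not depend on the shape of $\Omega$. It always holds if $m\ge n$. If $m<n$, it holds if and only if
\begin{equation}\label{hs}
\sup_{0<s<1}\|h^s\|_{L^{\widetilde A}(0,1)}<\infty,\qquad\text{where}\quad h^s(r)=\frac{r^{\frac mn-1}\min\{1,r/s\}}{B^{-1}(1/s)} .
\end{equation}
Indeed, \eqref{hs} is the weak type estimate for the Hardy operator associated with \eqref{D}, and the weak and strong estimates are equivalent by \cite[Corollary 5.4]{CM}.

\subsection{Tree partitions}
Let $k_\Omega$ be the quasihyperbolic distance, obtained from the length element $ds/d(x)$. Let $\T$ be a tree with root $o$. The parent of $v$ is $\hat v$, and $v\le w$ means that $v$ lies on the path from $o$ to $w$.

Consider a partition of $\Omega$ into Borel \emph{cells} $C_v$, $v\in\T$, with marked points $x_v\in C_v$. Put $d_v=d(x_v)$ and $\Bl_v=\Bl(x_v,d_v/2)$. The \emph{shadow} of $v$ is $S_v=\bigcup_{w\ge v}C_w$. We speak of a \emph{tree partition} if, for some $\lambda\ge1$, the following hold.
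\begin{enumerate}
\item[(T1)] $|C_v|\ge d_v^n/\lambda$, and $k_\Omega(x,x_v)\le\lambda$ for $x\in C_v\cup C_{\hat v}$.
\item[(T2)] There are sets $U_v$ with $S_v\subset U_v\subset\Omega$ and $\Omega\cap\partial U_v\subset\Bl(x_v,\lambda d_v)$, and only finitely many of them contain $x_o$.
\end{enumerate}
The partition is \emph{exact} if one can take $U_v=S_v$. Condition (T2) says that each shadow can be cut off from the root by a ball comparable to $\Bl_v$.

By (T1), $|C_v|\simeq d_v^n$, the number of children of a vertex is bounded, and $d_v>\varepsilon$ for only finitely many $v$, whatever $\varepsilon>0$ is. For fixed $L$, the sets $N_v(L)=\{x:k_\Omega(x,x_v)\le L\}$ have bounded overlap and diameter $\lesssim d_v$, and $d\simeq d_v$ on $N_v(L)$.

\subsection{Maximal and Carleson inequalities}
We write $f_v$ for the Lebesgue mean of $f$ on $C_v$, and $\av g_v$ for the $\mu$-mean of $g$ on $S_v$. By Doob's inequality, the operator $\M g=\sup_v\av{|g|}_v\chi_{S_v}$ is bounded on $L^r(\mu)$ for $r>1$.

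Let $\mathbf p\colon\Omega\to\R^N$ be bounded and Borel, and let $Q_v$ be nonnegative quadratic forms on $\R^N$. Assume that
\begin{equation}\label{CT}
\sum_{v\ge w}Q_v\Bigl(\int_{S_v}g\,\mathbf p\,d\mu\Bigr)\le C\int_{S_w}g^2\,d\mu
\end{equation}
for all $w$ and all $g=\xi\cdot\mathbf p$, $\xi\in\R^N$. Then \eqref{CT} holds for all $g\in L^2(\mu)$, with $C$ multiplied by a constant depending on $N$. This is the matrix Carleson embedding theorem of \cite{CT}, for the weight $\mathbf p\mathbf p^T$ and the atomic filtration generated by the shadows.

\section{Main results}\label{main}

A domain is called Gromov hyperbolic if $(\Omega,k_\Omega)$ is a Gromov hyperbolic space. Finitely connected planar domains and quasiconformal images of balls are examples \cite{BHK}.

\begin{proposition}\label{prop:dom}
Every John domain, and every bounded simply connected planar domain, has an exact tree partition. Every bounded Gromov hyperbolic domain has a tree partition.
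\end{proposition}

In the remaining statements, $\Omega$ is endowed with a tree partition. Set $\rho_v(x)=(d_v^2+|x-x_v|^2)^{1/2}$, and define
\[
H_\alpha f(x)=\sum_{v:\,x\in S_v}f_v\,d_v^{m-|\alpha|}(x-x_v)^\alpha\quad\text{for }|\alpha|<m,\qquad
Kf(x)=\sum_{v:\,x\in S_v}f_v\,d_v\,\rho_v(x)^{m-1}.
\]
These sums are finite, and $|H_\alpha f|\le K|f|$.

\begin{theorem}[Reduction principle]\label{thm:red}
\
\begin{enumerate}[\rm(i)]
\item If \eqref{D} holds and $K\colon L^A(\Omega)\to L^B(\Omega,\mu)$ is bounded, then \eqref{emb} holds. If $m$ is odd, the converse is true as well.
\item If the partition is exact, then, for every $m$, \eqref{emb} holds if and only if \eqref{D} holds and $H_\alpha\colon L^A(\Omega)\to L^B(\Omega,\mu)$ is bounded for all $|\alpha|<m$.
\end{enumerate}
If $m\ge n$, condition \eqref{D} can be omitted, here and in the theorems below.
\end{theorem}

Our first explicit criterion involves one function for each vertex $w$, supported on the path that leads to $w$:
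\[
h_w=\sum_{v\le w}d_v^{1-n}\,\|\rho_v^{m-1}\|_{L^B(S_w,\mu)}\,\chi_{C_v}.
\]

\begin{theorem}[Embeddings with a gain]\label{thm:gain}
Let $m\ge1$. If \eqref{emb} holds, then
\begin{equation}\label{test}
\sup_w\|h_w\|_{L^{\widetilde A}(\Omega)}<\infty .
\end{equation}
If $I_A<i_B$, or $L^A=L^1$, then \eqref{emb} is equivalent to \eqref{D} and \eqref{test} together.
\end{theorem}

\begin{remark}\label{rem:loc}
If $I_A<i_B$, or if $L^A=L^p$ and $L^B=L^q$ with $p\le q$, it is enough to require \eqref{D} for functions supported in the balls $\Bl(x,d(x)/2)$, uniformly in $x$. Thus, if $1\le p<q<\infty$ and $mp<n$, the theorems of Adams and Maz'ya \cite{Maz} allow us to replace \eqref{D} with the condition $\mu(\Bl(x,r))^{1/q}\lesssim r^{n/p-m}$ for $r\le d(x)/2$.
\end{remark}

\begin{corollary}[Simply connected planar domains]\label{cor:conf}
Let $\Omega\subset\R^2$ be bounded and simply connected, let $m\ge2$, and let $A(t)=t^p$, $B(t)=t^q$ with $1<p<q<\infty$. Then \eqref{emb} is equivalent to \eqref{conf}.
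\end{corollary}

\begin{example}\label{ex:spiral}
Let $s>1$. Let $\gamma(t)$, $0<t<1$, be a planar curve ending at the origin, where $t$ is the arclength from that end. Take $\gamma$ to be either a segment, in which case we put $a=1$, or the spiral $\varrho=\theta^{-a/(a-1)}$ with $1<a\le(s+1)/2$. Then $|\gamma(t)|\simeq t^a$. For small $c$, the tube $\Omega$ of half-width $ct^s$ around $\gamma$ does not overlap itself.

Let $m\ge2$, let $1<p<q<\infty$, and let $\mu$ be Lebesgue measure. Use a tree whose trunk follows $\gamma$. For the cell $C_w$ at $\gamma(t)$ we have
\[
\|h_w\|_{L^{p'}}\simeq t^{\frac{s+1}q}\Bigl(\int_t^1\tau^{a(m-1)p'-\frac s{p-1}}\,d\tau\Bigr)^{\frac1{p'}}\qquad\text{for small }t,
\]
and the cells off the trunk add only bounded terms. Hence \eqref{emb} holds if and only if
\[
\frac1q\ge\frac1p-\frac{1+a(m-1)}{s+1}.
\]
For $a=1$ this is the known exponent for a cusp \cite{MP}. For fixed $s$, all these domains are bi-Lipschitz equivalent in their inner metrics. They therefore have equivalent isoperimetric and isocapacitary functions, although their critical exponents differ.
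\end{example}

In odd order no gain is needed. Discard the vertices with $\mu(S_v)=0$, and let $c_v=\av x_v$ be the barycenter of the shadow. For $j\in\{0,m-1\}$ put
\[
t_{v,j}=d_v^{\frac{p-n}{p-1}}\Bigl(\int_{S_v}\rho_v^{m-1}|x-c_v|^{j(q-1)}\,d\mu\Bigr)^{p'},\qquad
M_{v,j}=\int_{S_v}|x-c_v|^{jq}\,d\mu ,
\]
with the conventions $0^0=1$ and $0/0=0$.

\begin{theorem}[Odd order, all exponents]\label{thm:odd}
Let $m$ be odd, and let $A(t)=t^p$, $B(t)=t^q$ with $1<p,q<\infty$. Then \eqref{emb} holds if and only if \eqref{D} holds and, for both $j=0$ and $j=m-1$,
\begin{align}
&\sum_{v\ge w}t_{v,j}\lesssim M_{w,j}^{p'/q'}\quad\text{for all }w &&\text{if }p\le q,\label{c1}\\
&\sum_wt_{w,j}\Bigl(\sum_{v\le w}\frac{t_{v,j}}{M_{v,j}}\Bigr)^{\frac{p(q-1)}{p-q}}<\infty &&\text{if }q<p.\label{c2}
\end{align}
\end{theorem}

\begin{theorem}[Poincar\'e inequality in $L^2$]\label{thm:L2}
Let the partition be exact, let $m\ge1$, and let $A(t)=B(t)=t^2$. Then \eqref{emb} holds if and only if \eqref{D} holds and
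\[
\sum_{v\ge w}\sum_{|\alpha|<m}d_v^{2m-n-2|\alpha|}\Bigl(\int_{S_v}(x-x_v)^\alpha P\,d\mu\Bigr)^2\lesssim\int_{S_w}P^2\,d\mu
\qquad\text{for all $w\in\T$ and $P\in\mathcal P$.}
\]
\end{theorem}

The cancellation in these integrals cannot be discarded.

\begin{theorem}[Even order]\label{thm:par}
For every even $m$ there exist a bounded simply connected domain $\Omega\subset\R^2$ and a finite measure $\mu$ with the following properties. Inequality \eqref{emb} holds with $A(t)=B(t)=t^2$, but $K\colon L^2(\Omega)\to L^2(\Omega,\mu)$ is unbounded for every tree partition of $\Omega$.
\end{theorem}

We now fix $B$, let $\mu$ be Lebesgue measure, and look for the best $A$. Call a doubling Young function $A$ \emph{admissible} if \eqref{emb} holds. Call it \emph{optimal} if, in addition, every admissible function dominates it near infinity. Let $\mathcal H$ consist of the functions $h_w$ and, if $m<n$, of the functions $h^s$ in \eqref{hs}. Define
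\[
\Theta(t)=\sup_{h\in\mathcal H}\frac1t\int_0^th^*(r)\,dr ,
\]
where $h^*$ is the decreasing rearrangement of $h$. If $\Theta$ is infinite, no $A$ is admissible, by Theorem~\ref{thm:gain} and \eqref{hs}. Otherwise $s/\Theta(1/s)$ is quasiconcave, so there is a Young function $A_\Omega$ with $A_\Omega^{-1}(s)\simeq s/\Theta(1/s)$ near infinity.

\begin{theorem}[Optimal Orlicz-Sobolev domain]\label{thm:opt}
Assume that $\Theta$ is finite and that $I_{A_\Omega}<i_B$. An optimal Young function exists if and only if
\begin{equation}\label{optc}
\sup_{h\in\mathcal H}\|h\|_{L^{\widetilde{A_\Omega}}}<\infty .
\end{equation}
In that case $A_\Omega$ is optimal.
\end{theorem}

This alternative has the form found in \cite{CM} and explained abstractly in \cite{MPT}. Our last statement extends the main result of \cite{BK} to higher order, for domains with a tree partition.

\begin{corollary}\label{cor:john}
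Let $p\ge1$ and $mp<n$, and let $\mu$ be Lebesgue measure. If \eqref{emb} holds with $A(t)=t^p$ and $B(t)=t^{np/(n-mp)}$, then $\Omega$ is a John domain.
\end{corollary}

\section{Hardy operators on trees}\label{hardy}

Averaging over the cells is a contraction in $L^A(\Omega)$. By monotone convergence, it therefore suffices to estimate $Kf$ when $f$ is nonnegative, constant on each cell, and supported in finitely many cells.

The first lemma adapts the splitting argument of Christ and Kiselev \cite{CK} to a tree.

\begin{lemma}\label{lem:gain}
Assume that $I_A<i_B$, or that $L^A=L^1$. If \eqref{test} holds, then $K\colon L^A(\Omega)\to L^B(\Omega,\mu)$ is bounded.
\end{lemma}

\begin{proof}
If $L^A=L^1$, then
\[
\|Kf\|_{L^B}\le\sum_vf_vd_v\|\rho_v^{m-1}\|_{L^B(S_v,\mu)}\lesssim\|f\|_{L^1}\sup_v\|h_v\|_{L^\infty}.
\]

Otherwise, fix $I_A<r<s<i_B$. For every $w$, the triangle inequality and \eqref{test} give
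\begin{equation}\label{off}
\Bigl\|\sum_{v\le w}f_vd_v\rho_v^{m-1}\Bigr\|_{L^B(S_w,\mu)}\lesssim\int_\Omega fh_w\,dx\lesssim\|f\|_{L^A}.
\end{equation}
Let $\mathcal N<\infty$ be the norm of $K$ on the functions supported in the cells of the first $N$ generations. Take such an $f$ with norm one, and let $\varepsilon\in(0,1)$. For $E\subset\T$, let $f^E$ be the restriction of $f$ to the cells indexed by $E$.

We partition $\T$ as follows. Choose a deepest vertex $w$ such that the set $E$ of the not yet removed vertices $v\ge w$ satisfies $\|f^E\|_{L^A}>\varepsilon$. Remove $E$, and split it into $\{w\}$ and the parts lying below each child of $w$. Repeat while this is possible, and let what remains be the last piece. By \eqref{est}, there are $\lesssim\varepsilon^{-r}$ steps, and hence $\lesssim\varepsilon^{-r}$ pieces.

Each piece $E$ has a top vertex $w_E$, and contains the path from $w_E$ to any of its elements. Unless $E=\{w_E\}$, we have $\|f^E\|_{L^A}\le\varepsilon$. On the cells of $E$,
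\[
Kf\le\sum_{v\le w_E}f_vd_v\rho_v^{m-1}+Kf^E ,
\]
and the last term is not needed if $E=\{w_E\}$. We sum the first terms by \eqref{off} and the triangle inequality, and the second terms by \eqref{est}. This yields
\[
\|Kf\|_{L^B}\lesssim\varepsilon^{-r}+\mathcal N\Bigl(\varepsilon^{s-r}\sum_E\|f^E\|_{L^A}^r\Bigr)^{1/s}\lesssim\varepsilon^{-r}+\mathcal N\varepsilon^{1-r/s}.
\]
For small $\varepsilon$ we obtain a bound for $\mathcal N$ that is independent of $N$.
\end{proof}

For Volterra operators on a half-line, criteria with two conditions are classical when the kernel is monotone \cite{Oin}. The kernel of $K$ is not monotone along the tree. In the next proof its convexity, and the martingale of barycenters, take the place of monotonicity.

\begin{lemma}\label{lem:pq}
Let $m\ge1$ and $1<p,q<\infty$. Then $K\colon L^p(\Omega)\to L^q(\Omega,\mu)$ is bounded if and only if, for $j=0$ and $j=m-1$, condition \eqref{c1} holds when $p\le q$, and \eqref{c2} holds when $q<p$.
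\end{lemma}

\begin{proof}
Put $l=m-1$, $\beta_v=f_vd_v$ and $\omega_v=d_v^{(p-n)/(p-1)}$. Then $\|f\|_{L^p}^p\simeq\sum_v\beta_v^p\omega_v^{1-p}$. By duality, $K$ is bounded if and only if
\begin{equation}\label{dual}
\sum_v\omega_v\Bigl(\int_{S_v}\rho_v^l\,g\,d\mu\Bigr)^{p'}\lesssim\|g\|_{L^{q'}(\mu)}^{p'}\qquad\text{for }g\ge0.
\end{equation}
For $x\in S_w$, let $D_w(x)=\max\{|x-c_v|:v\ge w,\ x\in S_v\}$. Since $|x-c_v|\le|x-c_w|+\av{|\cdot-c_w|}_v$, Doob's inequality gives
\begin{equation}\label{Mbar}
\overline M_{w,j}:=\int_{S_w}D_w^{jq}\,d\mu\simeq M_{w,j}.
\end{equation}
We claim that $K$ is bounded if and only if, for $j\in\{0,l\}$,
\begin{equation}\label{mono}
\sum_vt_{v,j}\,a_v^{p'}\lesssim\Bigl(\sum_w\bigl(a_w^{q'}-a_{\hat w}^{q'}\bigr)M_{w,j}\Bigr)^{p'/q'}
\end{equation}
for all bounded sequences with $a_v\ge a_{\hat v}$. Here $a_{\hat o}=0$.

\emph{Step 1: boundedness implies \eqref{mono}.} Apply \eqref{dual} to $g(x)=\max_{v:\,x\in S_v}a_v|x-c_v|^{j(q-1)}$. The left-hand side of \eqref{dual} dominates that of \eqref{mono}. Moreover,
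\[
g^{q'}\le\sum_w\bigl(a_w^{q'}-a_{\hat w}^{q'}\bigr)D_w^{jq}\chi_{S_w},
\]
and we conclude by \eqref{Mbar}.

\emph{Step 2: \eqref{mono} implies boundedness.} Let $U=Kf$, which is a bounded function. Set
\[
W_v=\sum_{w\le v}\beta_w\rho_w^l,\qquad b_v=\sum_{w\le v}\beta_w .
\]
The functions $\rho_w^l$ are convex, and $W_v\le U$ on $S_v$. Hence $W_v(c_v)\le\av U_v$ by Jensen's inequality. Also, $\rho_w(x)\le\rho_w(c_v)+|x-c_v|$ and $|x-c_v|\le\rho_w(x)+\rho_w(c_v)$. Therefore, on $S_v$,
\begin{equation}\label{W}
W_v\lesssim\av U_v+b_v|x-c_v|^l,\qquad b_v|x-c_v|^l\lesssim U+\M U .
\end{equation}
Telescoping gives $U^q\le q\sum_v\beta_v\rho_v^lW_v^{q-1}\chi_{S_v}$. We insert the first inequality in \eqref{W}, integrate, and use H\"older's inequality:
\[
\|U\|_{L^q}^q\lesssim\|f\|_{L^p}\Bigl[\Bigl(\sum_vt_{v,0}\av U_v^{(q-1)p'}\Bigr)^{1/p'}+\Bigl(\sum_vt_{v,l}\,b_v^{(q-1)p'}\Bigr)^{1/p'}\Bigr].
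\]
It remains to bound the bracket by $\|U\|_{L^q}^{q-1}$.

For its first term, use \eqref{mono} with $j=0$ and $a_v=\max_{w\le v}\av U_w^{q-1}$. The sum on the right of \eqref{mono} then equals $\int(\M U)^q\,d\mu\lesssim\|U\|_{L^q}^q$.

For its second term, use \eqref{mono} with $j=l$ and $a_v=b_v^{q-1}$. By the second inequality in \eqref{W}, the sum on the right of \eqref{mono} is at most
\[
q\sum_w\beta_wb_w^{q-1}M_{w,l}\lesssim\int_\Omega(U+\M U)^{q-1}\sum_w\beta_w|x-c_w|^l\chi_{S_w}\,d\mu .
\]
Jensen's inequality gives $|x-c_w|^l\lesssim\rho_w^l(x)+\av{\rho_w^l}_w$. So the last sum is $\lesssim U+V$, where $V=\sum_w\av{\beta_w\rho_w^l}_w\chi_{S_w}$. For $g\ge0$ we have $\int Vg\,d\mu\le\int U\M g\,d\mu$, whence $\|V\|_{L^q}\lesssim\|U\|_{L^q}$. The integral above is thus $\lesssim\|U\|_{L^q}^q$, and the claim is proved.

\emph{Step 3: description of \eqref{mono}.} We drop the index $j$. Let $p\le q$. The indicator of $\{v\ge w\}$ turns \eqref{mono} into \eqref{c1}. The converse follows by writing $a_v^{q'}=\sum_{w\le v}(a_w^{q'}-a_{\hat w}^{q'})$ and applying Minkowski's inequality with exponent $p'/q'\ge1$.

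Let $q<p$, and let $\sigma$ be the exponent conjugate to $q'/p'$. The number $\overline M_v$ is at least the sum of $\overline M_w$ over the children $w$ of $v$. The sum of these numbers over the $N$-th generation tends to zero as $N\to\infty$. Hence there is a measure $\nu$ on $\T$ with $\nu(\{w\ge v\})=\overline M_v$. The right-hand side of \eqref{mono} is equivalent to $\|a\|_{L^{q'}(\nu)}^{p'}$.

Put $\mathcal W_w=\sum_{v\le w}t_v/\overline M_v$. For $\phi\ge0$ on $\T$,
\[
\int\mathcal W\phi\,d\nu=\sum_vt_v[\phi]_v ,
\]
where $[\phi]_v$ is the $\nu$-mean of $\phi$ on $\{w\ge v\}$. If $\mathcal W\in L^\sigma(\nu)$, we obtain \eqref{mono} by taking $\phi=a^{p'}$, since $a_v^{p'}\le[\phi]_v$. Conversely, let $\phi$ be bounded and apply \eqref{mono} with $a_v^{p'}=\max_{w\le v}[\phi]_w$. Doob's inequality for $\nu$ and duality show that $\mathcal W\in L^\sigma(\nu)$. Finally,
\[
\int\mathcal W^\sigma\,d\nu=\sum_w\bigl(\mathcal W_w^\sigma-\mathcal W_{\hat w}^\sigma\bigr)\overline M_w\simeq\sum_wt_w\mathcal W_w^{\sigma-1},
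\]
and $\sigma-1=p(q-1)/(p-q)$. So $\mathcal W\in L^\sigma(\nu)$ is equivalent to \eqref{c2}.
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
\emph{John domains.} The cells are the half-open Whitney cubes, marked at their centers, and $C_o$ contains the John center. Let $\Lambda_v$ be the minimum of $\sum d_w^{-1}$ over all chains of adjacent cubes from $C_v$ to $C_o$. Let $C_{\hat v}$ be the second cube of a minimizing chain. Then (T1) holds, and $\Lambda_v=d_v^{-1}+\Lambda_{\hat v}$.

A John curve issuing from $x_v$ meets only cubes of size $\gtrsim d_v$, and boundedly many of each size. Hence $d_v^{-1}\le\Lambda_v\le Cd_v^{-1}$, and so $\Lambda_{\hat v}\le(1-1/C)\Lambda_v$. The sizes of the cubes therefore decay geometrically along the tree, up to a fixed factor. It follows that $S_v\subset\Bl(x_v,C'd_v)$, and the partition is exact.

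\emph{Simply connected planar domains.} Let $\varphi$ be a Riemann map. By the Koebe distortion theorem \cite[Chapter 1]{Pom}, $d(\varphi(z))\simeq(1-|z|)|\varphi'(z)|$, the distance $k_\Omega$ is comparable to the hyperbolic one, and $\log\varphi'$ is a Bloch function. For every arc $J$, the means of $\log|\varphi'(r\zeta)|$ over $\zeta\in J$ have a limit $b_J$ as $r\to1$, and $|b_J-\log|\varphi'(z_J)||\le C$; see \cite{Mak}.

The number $b_J$ is the average of the corresponding numbers for the two halves of $J$. Passing repeatedly to a half on which it does not increase, we find a point $\zeta\in\overline J$ such that
\begin{equation}\label{good}
|\varphi'((1-s)\zeta)|\le C|\varphi'((1-t)\zeta)|\qquad\text{for }0<s\le t\le\min\{3|J|,1\}.
\end{equation}
Rays of this kind are also used in \cite{KNN}.

Cut the circle at such a point for an arc of length $1/3$. The resulting half-open arc is the root. Split each arc $I$ into two children $I'$, $I''$ at a point given by \eqref{good} for the middle third of $I$. The cell of $I$ is
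\[
C_I=\varphi\bigl(T(I)\setminus(T(I')\cup T(I''))\bigr),
\]
marked at $\varphi((1-\frac56|I|)\zeta_I)$. Condition (T1) follows from the distortion theorem. The shadow of $I$ is $\varphi(T(I))$. Its boundary in $\Omega$ is contained in the image of the inner arc and the two radial sides of $T(I)$. Both endpoints of $I$ satisfy \eqref{good} for $t\le|I|$, so this image has length $\lesssim|I||\varphi'(z_I)|\simeq d_I$. Thus the partition is exact.

\emph{Gromov hyperbolic domains.} We use the ball separation property \cite{BHK,BB}: there is $C$ such that, if $z$ lies on a quasihyperbolic geodesic from $x$ to $y$, every curve in $\Omega$ from $x$ to $y$ meets $\Bl(z,Cd(z))$.

Take the Whitney cubes as cells, and a tree of shortest paths to the root in their adjacency graph. These paths are quasigeodesics for $k_\Omega$. By the stability of quasigeodesics, if $x\in S_v$ then $x_v$ is within bounded quasihyperbolic distance of a geodesic from $x_o$ to $x$. Hence, for large $\lambda$, every curve from $S_v$ to $x_o$ meets the closed ball $F_v$ with center $x_v$ and radius $\lambda d_v/2$.

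Only finitely many $F_v$ contain $x_o$, and for these we take $U_v=\Omega$. For the others, let $U_v$ be the complement in $\Omega$ of the component of $\Omega\setminus F_v$ that contains $x_o$. Then (T2) holds.
\end{proof}

The test functions for all necessity statements come from the next lemma. Choose $\eta_v\in C_0^\infty(\Bl(x_v,3\lambda d_v))$ with $0\le\eta_v\le1$, $\eta_v=1$ on $\Bl(x_v,2\lambda d_v)$, and $|\nabla^j\eta_v|\lesssim d_v^{-j}$ for $j\le m$. Define
\[
\theta_v=\chi_{U_v}+\eta_v\chi_{\Omega\setminus U_v}.
\]
By (T2), $\theta_v$ is smooth in $\Omega$, equals $1$ on $S_v$, and is locally constant outside the support of $\eta_v$. Its derivatives obey the same bounds as those of $\eta_v$.

\begin{lemma}\label{lem:testf}
Let $f\in L^A(\Omega)$ be nonnegative. Let $g_v\in\mathcal P$ satisfy $\sup_{\Bl_v}|g_v|\le f_vd_v^m$, and vanish for all but finitely many $v$. Then $\sum_vg_v\theta_v$ and $\sum_vg_v\eta_v$ have norm $\lesssim\|f\|_{L^A}$ in $V^{m,A}(\Omega)$.
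\end{lemma}

\begin{proof}
Let $u$ be either sum. By Leibniz's rule, $|\nabla^mu|\lesssim\sum_vf_v\chi_{\Bl(x_v,3\lambda d_v)}$. We argue by duality, as in \cite{Boj}. Let $g\ge0$ be supported in $\Omega$, and let $M_{\rm HL}$ be the Hardy-Littlewood maximal operator. Then
\[
\int_\Omega|\nabla^mu|\,g\,dx\lesssim\sum_vf_v|C_v|\inf_{C_v}M_{\rm HL}g\le\int_\Omega fM_{\rm HL}g\,dx\lesssim\|f\|_{L^A}\|g\|_{L^{\widetilde A}}.
\]
Both $\theta_v$ and $\eta_v$ vanish on $\Bl_o$ unless $x_o\in U_v$ or $\Bl(x_v,3\lambda d_v)$ meets $\Bl_o$. This happens only for a fixed finite set of vertices. Hence $\|u\|_{L^1(\Bl_o)}\lesssim\|f\|_{L^A}$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red} and Remark~\ref{rem:loc}]
\emph{Sufficiency.} Since $|H_\alpha f|\le K|f|$, it is enough to derive \eqref{emb} from \eqref{D} and the boundedness of the operators $H_\alpha$. Exactness is not needed for this.

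Let $u$ be smooth. Define $P_v\in\mathcal P$ by $\int_{\Bl_v}\partial^\alpha(u-P_v)\,dx=0$ for $|\alpha|<m$. We apply Sobolev's integral representation \cite[Section 1.1.10]{Maz} along chains of boundedly many balls. For a sufficiently large $L$ and $N_v=N_v(L)$, it gives
\begin{equation}\label{loc}
|\nabla^j(u-P_v)(x)|\lesssim\int_{N_v}\bigl(|x-y|^{m-j-n}+d_v^{m-j-n}\bigr)|\nabla^mu(y)|\,dy
\end{equation}
for $j<m$ and $x\in N_v(2\lambda+2)$. It also gives
\begin{equation}\label{pol}
\sup_{\Bl_v}|P_v-P_w|\lesssim d_v^mF_v\quad\text{if }x_w\in N_v(2\lambda+1),\qquad\text{where }F_v=d_v^{-n}\int_{N_v}|\nabla^mu|\,dy .
\end{equation}
Let $F=\sum_vF_v\chi_{C_v}$. The map $|\nabla^mu|\mapsto F$ is bounded on $L^1$ and on $L^\infty$, so $\|F\|_{L^A}\lesssim\|\nabla^mu\|_{L^A}$.

For $v\ne o$, expand
\[
P_v-P_{\hat v}=\sum_{|\alpha|<m}f_v^\alpha\,d_v^{m-|\alpha|}(x-x_v)^\alpha ,
\]
and put $f_o^\alpha=0$ and $f^\alpha=\sum_vf_v^\alpha\chi_{C_v}$. Then $|f^\alpha|\lesssim F$ by \eqref{pol}, and
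\begin{equation}\label{tel}
P_v=P_o+\sum_\alpha H_\alpha f^\alpha\quad\text{on }C_v.
\end{equation}
Moreover, $\sup_\Omega|P_o|\lesssim\|u\|_{V^{m,A}}$. If $m\ge n$, then \eqref{loc} gives $|u-P_v|\lesssim d_v^mF_v\le H_0F$ on $C_v$. In this case \eqref{emb} follows from \eqref{tel}, without the use of \eqref{D}.

In general, take a Whitney partition of unity $\phi_i\in C_0^\infty(\Bl(y_i,d(y_i)/2))$. Let $C_{v_i}$ be the cell containing $y_i$, and set $u_i=\phi_i(u-P_{v_i})$. By \eqref{loc},
\[
\sum_i|\nabla^mu_i(x)|\lesssim|\nabla^mu(x)|+\sum_v\frac{\chi_{N_v}(x)}{d_v}\int_{N_v}\frac{|\nabla^mu(y)|}{|x-y|^{n-1}}\,dy .
\]
The operator on the right is bounded on $L^1$ and on $L^\infty$, and hence on $L^A$. Applying \eqref{D} to finite sums and using Fatou's lemma, we get
\begin{equation}\label{ui}
\Bigl\|\sum_iu_i\Bigr\|_{L^B(\Omega,\mu)}\lesssim\|\nabla^mu\|_{L^A}.
\end{equation}
On $C_v$, by \eqref{pol},
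\[
\Bigl|u-\sum_iu_i-P_v\Bigr|=\Bigl|\sum_i\phi_i(P_{v_i}-P_v)\Bigr|\lesssim d_v^mF_v\le H_0F .
\]
Together with \eqref{tel} and \eqref{ui}, this proves \eqref{emb}.

The functions $u_i$ can be divided into boundedly many families with disjoint supports. In the cases listed in Remark~\ref{rem:loc}, the inequalities \eqref{est} hold with some $r\le s$. Then \eqref{ui} follows from \eqref{D} applied to each $u_i$ separately, which proves the remark.

\emph{Necessity.} Assume \eqref{emb}. By Fatou's lemma, it suffices to consider functions $f$ supported in finitely many cells.

If $m$ is odd, then $\rho_v^{m-1}\in\mathcal P$. For $f\ge0$, the function $u=\sum_vf_vd_v\rho_v^{m-1}\theta_v$ satisfies $u\ge Kf$. Lemma~\ref{lem:testf} shows that $K$ is bounded.

If the partition is exact, then $0\le\theta_v-\chi_{S_v}\le\eta_v$. The function $u=\sum_vf_vd_v^{m-|\alpha|}(x-x_v)^\alpha\theta_v$ therefore satisfies
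\[
|H_\alpha f|\le|u|+C\sum_v|f_v|d_v^m\eta_v .
\]
Lemma~\ref{lem:testf} and \eqref{emb} apply to $u$ and to the last sum. Hence $H_\alpha$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
Sufficiency follows from Lemma~\ref{lem:gain} and Theorem~\ref{thm:red}(i).

Assume \eqref{emb}. Fix $w$ and $f\ge0$, and write $\|\cdot\|$ for the seminorm of $L^B(S_w,\mu)$. We have $\rho_v^{m-1}\lesssim\sum_{|\alpha|<m}d_v^{m-1-|\alpha|}|(x-x_v)^\alpha|$. So for each $v\le w$ there is an $\alpha$ such that $g_v=f_vd_v^{m-|\alpha|}(x-x_v)^\alpha$ satisfies
\[
\|g_v\|\gtrsim f_vd_v\|\rho_v^{m-1}\| .
\]
By Auerbach's lemma, there are at most $\dim\mathcal P$ linear functionals $\xi_i$ on $\mathcal P$ with $|\xi_i(g)|\le\|g\|\le\sum_k|\xi_k(g)|$ for all $g\in\mathcal P$. Choose the functional for which $\sum_v|\xi_i(g_v)|$ is largest, and let $\epsilon_v$ be the sign of $\xi_i(g_v)$. Then
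\[
\int_\Omega fh_w\,dx\lesssim\sum_{v\le w}\|g_v\|\le\dim\mathcal P\,\Bigl\|\sum_{v\le w}\epsilon_vg_v\Bigr\| .
\]
On $S_w$, the last sum coincides with $\sum_{v\le w}\epsilon_vg_v\theta_v$. By \eqref{emb} and Lemma~\ref{lem:testf}, its seminorm is $\lesssim\|f\|_{L^A}$. Now \eqref{test} follows by duality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conf}]
Use the partition constructed from $\varphi$. Since $m\ge n=2$, inequality \eqref{emb} is equivalent to the boundedness in $I$ of
\[
\|h_I\|_{L^{p'}}^{p'}\simeq\sum_{v\le I}d_v^{2-p'}\,\|\rho_v^{m-1}\|_{L^q(\varphi(T(I)),\mu)}^{p'} .
\]
The preimages of the points $x_v$, $v\le I$, form a hyperbolic net of bounded multiplicity along $[0,z_I]$. The integrand of the inner integral in \eqref{conf}, and $d(\varphi(z))$, change by a bounded factor when $z$ moves a bounded hyperbolic distance. So for $|I|\le1/2$ the sum is equivalent to the integral in \eqref{conf} with $J=I$. Long arcs give bounded contributions, because $\mu$ is finite.

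For an arbitrary arc $J$, the set $T(J)$ is covered by at most three sets $T(I)$, where $I$ is an arc of the tree that meets $J$ and $|J|\le|I|\le3|J|$. The segments $[0,z_J]$ and $[0,z_I]$ stay within bounded hyperbolic distance of each other. Hence the supremum over all arcs is finite if and only if the supremum over the arcs of the tree is.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and \ref{thm:L2}]
Theorem~\ref{thm:odd} follows from Theorem~\ref{thm:red}(i) and Lemma~\ref{lem:pq}.

By duality, all the operators $H_\alpha$ are bounded from $L^2(\Omega)$ to $L^2(\Omega,\mu)$ if and only if
\[
\sum_v\sum_{|\alpha|<m}d_v^{2m-n-2|\alpha|}\Bigl(\int_{S_v}(x-x_v)^\alpha g\,d\mu\Bigr)^2\lesssim\int_\Omega g^2\,d\mu\qquad\text{for }g\in L^2(\mu).
\]
This is \eqref{CT} with $w=o$, where $\mathbf p$ is the vector of all monomials of degree less than $m$. The condition in Theorem~\ref{thm:L2} is the case $g=P\chi_{S_w}$, and it is sufficient by \cite{CT}. Theorem~\ref{thm:red}(ii) completes the proof.
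\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
The domain is a binary tree of rooms and thin necks. Each neck lies near the center of symmetry of the mass beyond it.

Let $r_k=100^{-k^2}$ and $\ell_k=\sqrt{r_kr_{k+1}}$. For a word $\sigma\in\{\pm1\}^k$, $k\ge0$, let $z_\sigma=\sum_{i=1}^k\sigma_ir_{i-1}$, regarded as a point of the horizontal axis. Let $E_\sigma$ be the set of the points $z_\tau$, where $\tau$ is a proper extension of $\sigma$. Define
\[
\mu=\sum_{k\ge1}k^{-2}2^{-k}\sum_{|\sigma|=k}\delta_{z_\sigma}.
\]
For $|\sigma|=k$, the restriction of $\mu$ to $E_\sigma$ is symmetric about $z_\sigma$, and $|x-z_\sigma|\simeq r_k$ on $E_\sigma$. Its mass is $\mu_k\simeq2^{-k}/(k+1)$.

Put $\Lambda_k=(r_k^{2m-2}\mu_k)^{-1}$ and $\varepsilon_k=\ell_k/\Lambda_k$. Let $\Omega$ be the union of the rooms and necks
\begin{align*}
R_\sigma&=\{|x_1-z_\sigma|<2r_k,\ \ell_{k+1}<(-1)^kx_2<r_k\}, && |\sigma|=k\ge0,\\
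G_\sigma&=\{|x_1-z_\sigma|<\varepsilon_k,\ -\ell_k\le(-1)^kx_2\le\ell_{k+1}\}, && |\sigma|=k\ge1.
\end{align*}
These sets are pairwise disjoint, because $r_{k+1}\ll\ell_k\ll r_k$. The neck $G_\sigma$ contains $z_\sigma$ and joins $R_\sigma$ to the room of the parent word. Thus $\Omega$ is a bounded simply connected domain.

\emph{The operator $K$ is unbounded.} Fix a tree partition, and let $k=|\sigma|$ be large. For $x\in E_\sigma$, the path from the root to the cell of $x$ must traverse $G_\sigma$. By (T1), and since $\varepsilon_k\ll\ell_k$, the cells of this path that are contained in $G_\sigma$ satisfy $\sum d_v\gtrsim\ell_k$. For these cells $\rho_v(x)\simeq r_k$.

Let $f$ equal $(2^k\ell_k\varepsilon_k)^{-1/2}$ on the necks of generation $k$, for $N\le k\le2N$, and zero elsewhere. Then $\|f\|_{L^2}^2\simeq N$. At each atom of generation greater than $2N$,
\[
Kf\gtrsim\sum_{k=N}^{2N}2^{-k/2}\Lambda_k^{1/2}r_k^{m-1}=\sum_{k=N}^{2N}(2^k\mu_k)^{-1/2}\simeq N^{3/2}.
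\]
These atoms have total mass $\simeq1/N$. Hence $\|Kf\|_{L^2(\mu)}^2\gtrsim N^2$, and $K$ is unbounded.

\emph{The embedding holds.} Join a fixed disc in $R_\emptyset$ to all the points $z_\sigma$ by a tree of discs in $\Omega$ with bounded overlap, in which consecutive discs have comparable radii and overlap in a fixed proportion. This can be done with $\lesssim\Lambda_k$ discs of radius $\simeq\varepsilon_k$ along $G_\sigma$, and $\lesssim(k+1)^2$ further discs in $R_\sigma$. Let $e_\sigma$ be the $L^2$ norm of $\nabla^mu$ on these discs and their predecessors. Then $\sum_\sigma e_\sigma^2\lesssim\|\nabla^mu\|_{L^2}^2$.

As in \eqref{pol}, a disc $D$ with center $x_D$ and radius $\varrho_D$ contributes the polynomial increment
\[
\sum_{|\alpha|<m}c_{D,\alpha}\,\varrho_D^{m-1-|\alpha|}(x-x_D)^\alpha .
\]
Since $n=2$, the coefficients of the discs assigned to $\sigma$ satisfy $\sum|c_{D,\alpha}|^2\lesssim e_\sigma^2$. Define
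\[
\psi_\sigma=\chi_{E_\sigma}\sum_{D\text{ along }G_\sigma}\ \sum_{|\alpha|=m-1}c_{D,\alpha}(x-z_\sigma)^\alpha .
\]
Telescoping gives $u=P+\sum_\sigma(\psi_\sigma+\xi_\sigma)$ at the atoms of $\mu$. Here $P$ is the polynomial of the first disc, and $\xi_\sigma$ is supported in $E_\sigma\cup\{z_\sigma\}$. We have $|x_D-z_\sigma|+\varrho_D\lesssim\ell_k$ along $G_\sigma$, so the Cauchy-Schwarz inequality yields
\[
|\xi_\sigma|\lesssim e_\sigma\bigl(\Lambda_k^{1/2}\ell_kr_k^{m-2}+(k+1)r_k^{m-1}\bigr).
\]
This also covers the difference, at $z_\sigma$, between $u$ and the polynomial of the last disc, by \eqref{loc}. Therefore $\|\xi_\sigma\|_{L^2(\mu)}\lesssim2^{-k}e_\sigma$. The supports are disjoint within each generation, so $\|\sum_\sigma\xi_\sigma\|_{L^2(\mu)}\lesssim\|\nabla^mu\|_{L^2}$.

On $E_\sigma$, the function $\psi_\sigma$ is bounded by $Ce_\sigma\mu_k^{-1/2}$, and its Lipschitz constant is $\lesssim e_\sigma\mu_k^{-1/2}/r_k$. Because $m-1$ is odd, it is odd about $z_\sigma$, and so $\int\psi_\sigma\,d\mu=0$. Put $\Psi_k=\sum_{|\sigma|=k}\psi_\sigma$ and $\mathsf e_k^2=\sum_{|\sigma|=k}e_\sigma^2$. Then $\|\Psi_k\|_{L^2(\mu)}\lesssim\mathsf e_k$. For $j>k$ we may subtract a constant from $\Psi_k$ on each $E_\tau$ with $|\tau|=j$, and this gives
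\[
\Bigl|\int\Psi_k\Psi_j\,d\mu\Bigr|\lesssim\frac{r_j}{r_k}\,\mathsf e_k\mathsf e_j .
\]
Hence $\|\sum_k\Psi_k\|_{L^2(\mu)}^2\lesssim\sum_k\mathsf e_k^2\lesssim\|\nabla^mu\|_{L^2}^2$, and \eqref{emb} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Write $\Phi=\widetilde{A_\Omega}$, so that $\Phi^{-1}(1/t)\simeq\Theta(t)$ for small $t$. By Theorem~\ref{thm:gain} and \eqref{hs}, the family $\mathcal H$ is bounded in $L^{\widetilde A}$ whenever $A$ is admissible. The converse holds if $I_A<i_B$.

In particular, if $A$ is admissible, H\"older's inequality gives $\Theta(t)\lesssim\widetilde A^{-1}(1/t)$. Hence $A$ dominates $A_\Omega$ near infinity. If \eqref{optc} holds, then $A_\Omega$ is admissible, and is therefore optimal.

Conversely, let $A$ be optimal. If $\Theta$ is bounded, then $L^\Phi=L^\infty$ and \eqref{optc} is clear. So assume that $\Theta$ is unbounded, in which case $\Phi$ is finite-valued. It suffices to show that $\widetilde A$ dominates $\Phi$ near infinity. If it does not, there are $s_k\to\infty$ with $\Phi(s_k)>\widetilde A(4^ks_k)$. Fix $r\in(I_{A_\Omega},i_B)$, and define the Young function
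\[
\Psi(s)=\sum_{k\ge1}2^{-k}\Phi(s_k)\bigl((s/s_k)^{r'}-1\bigr)_+ .
\]
The function $\Psi(s)/s^{r'}$ is non-decreasing, so $I_{\widetilde\Psi}\le r<i_B$.

Since $i_\Phi>r'$, there is $\varkappa>r'$ such that $\Phi(2^js)\gtrsim2^{j\varkappa}\Phi(s)$ for $j\ge0$ and large $s$. By the definition of $\Theta$, every $h\in\mathcal H$ satisfies $|\{h>Cs\}|\le1/\Phi(s)$ for large $s$. We may take all the $s_k$ large, and then
\[
\int\Psi(h/C)\lesssim\sum_k2^{-k}\Phi(s_k)\sum_{j\ge0}\frac{2^{jr'}}{\Phi(2^js_k)}\lesssim1 .
\]
Thus $\widetilde\Psi$ is admissible, and it dominates $A$. In other words, $\widetilde A$ dominates $\Psi$. This is impossible, because
\[
\Psi(2s_k)\ge2^{-k}\Phi(s_k)>2^{-k}\widetilde A(4^ks_k)\ge\widetilde A(2^ks_k)\qquad\text{for all }k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:john}]
Let $q=np/(n-mp)$. The term $v=w$ in \eqref{test} gives $d_w^{m-n/p}|S_w|^{1/q}\lesssim1$, that is, $|S_w|\lesssim d_w^n\simeq|C_w|$. Consequently $|S_w|\le(1-c)|S_{\hat w}|$ for some $c>0$. So $d_w\simeq|S_w|^{1/n}$ decays geometrically along the tree, up to a fixed factor.

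Given $x\in C_w$, join $x$ to $x_w$, and then each $x_v$ to $x_{\hat v}$, by quasihyperbolic geodesics. The piece issuing from $x_v$ has length $\lesssim d_v$, and $d\simeq d_v$ on it. By the geometric decay, the resulting curve from $x$ to $x_o$ is a John curve, with a constant independent of $x$.
\end{proof}

\end{document}
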